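\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\U}{{\cal U}}
\newcommand{\V}{{\cal V}}
\newcommand{\W}{{\cal W}}
\newcommand{\E}{{\cal E}}
\newcommand{\R}{{\cal R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\half}{\tfrac12}

\begin{document}

\begin{center}
{\Large\bf On the Ginzburg-Weinstein theorem for non-compact
Lie groups of Hermitian type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
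\end{center}

\vspace{1cm}

\begin{abstract}
We extend the Ginzburg-Weinstein linearization theorem to the non-compact
simple Lie groups $G$ of Hermitian type with their standard Poisson-Lie
structure. We construct a scaling flow on the dual group $G^*$. This flow
yields a Poisson diffeomorphism from an explicit tube in $\g^*$, which
contains all elliptic and nilpotent orbits, onto the corresponding domain
in $G^*$. For $SU(p,q)$ it solves the problem on admissible elements that
Foth and Lamb had settled for $SU(1,1)$. We also prove that the whole of
$G^*$ is Poisson diffeomorphic to $\g^*$ if and only if $\g\simeq su(n,1)$.
\end{abstract}

\newpage

\section{Introduction}

The dual of a compact group with its standard Poisson-Lie (PL) structure
\cite{LW} is isomorphic, as a Poisson manifold, to the dual of the Lie
algebra with its linear bracket. This theorem of Ginzburg and Weinstein
\cite{GW} identifies dressing orbits with coadjoint orbits. It has been
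reproved by Moser deformations \cite{A,AMW}, by Stokes matrices
\cite{Boalch} and, for unitary groups, by Gelfand-Zeitlin systems \cite{AMGZ}.

Much less is known for non-compact groups. Formal and local linearizations
at the unit element exist in great generality \cite{Conn,EEM,AMlin}, and the
Stokes map of \cite{Boalch} is a globally defined Poisson map for complex
groups. These results do not say which part of a non-compact real dual
group is covered bijectively. The extension of the theorem to $SU(p,q)$ was
taken up by Lamb \cite{Lamb} and by Foth and Lamb \cite{FL}. They obtained
it for $SU(1,1)$ on the admissible elements, which correspond to an open
cone of elliptic orbits. As far as we know, the problem has remained open
for the other pseudo-unitary groups, even on that cone. The difficulty is
that the orbits are non-compact and the dressing vector fields are
incomplete, so that a Moser flow may escape to infinity.

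Feh\'er and Marshall \cite{FM} treat
the Heisenberg double as a copy of $T^*G$ with a group valued momentum
$\Omega$, which carries the Semenov-Tian-Shansky bracket \cite{STS}.
In an exponential parametrization of $\Omega$ the dynamical $r$-matrices of
\cite{FM} are holomorphic functions of $\ad_{\log\Omega}$, and the linear
theory is recovered by scaling $\log\Omega$ to zero. We construct
a flow that rescales the Poisson structure exactly. For a group of
Hermitian type the flow can be made to rescale the momentum of the maximal
compact subgroup as well, and this prevents it from escaping. The result is
a Ginzburg-Weinstein theorem on the whole tube $\V\subset\g$ bounded by the
first poles of the $r$-matrix, which is much larger than the admissible cone.
We then decide when the restriction to the tube can be removed.

Several of our tools come from the compact and the local theory. The closed
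two-form of Lemma 2 is that of \cite{A,AMW,AMlin}, and linearization by
Euler-like vector fields is the method of \cite{BLM}. Proper momentum maps
were used to integrate Moser flows on holomorphic coadjoint orbits in
\cite{Deltour}. The construction for $su(n,1)$ is modelled on the
Flaschka-Ratiu map studied in \cite{AMGZ}.

Section 2 contains the construction of the flow, Section 3 deals with the
entire dual group, and Section 4 collects consequences and open questions.
The main statements are Proposition 1 in Section 2 and Proposition 2 in
Section 3.

\section{Linearization of the dual group on a tube}

Let $\g=\fk+\fp$ be a Cartan decomposition of a non-compact real simple Lie
algebra of Hermitian type. Thus $\fk$ has a one-dimensional centre, and the
complexification $\fd$ of $\g$ is graded as $\fd=\fp^-+\fk_\bC+\fp^+$.
Let $D$ be the simply connected group of $\fd$. A bar denotes the
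conjugation of $\fd$ and $D$ with respect to $\g$. Its fixed point group $G$
is connected, and $K\subset G$ is the compact subgroup with Lie algebra $\fk$.
Choose a maximal torus $T\subset K$ and positive roots such that the sum of
the positive root spaces has the form
\be
\fn=\fn_K+\fp^+,\qquad \fn_K\subset\fk_\bC .
\label{order}\ee
Let $(\ ,\ )$ be a negative multiple of the Killing form of $\fd$. It is
positive on $\fk$ and negative on $\fp$, and it identifies $\g^*$ with $\g$.
We put $\langle\ ,\ \rangle={\rm Im}\,(\ ,\ )$. Bivectors and two-forms are
regarded as bundle maps, with $\sigma u=\iota_u\sigma$. All maps are smooth.

\subsection{Recall of the dual group}

The subalgebras $\g$ and $\fb=i\ft+\fn$ of $\fd$ are complementary and
isotropic for $\langle\ ,\ \rangle$. This Manin triple defines the standard
PL structure on $G$, with dual group $G^*=B:=AN$, where $A=\exp(i\ft)$ and
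$N=\exp\fn$. The open set $BG\subset D$ is the PL counterpart of $T^*G$.
Its group valued momentum is
\be
\Omega(b)=b\,\bar b^{-1},\qquad b\in B .
\ee
Since $B\cap G=\{e\}$, the map $\Omega$ is an injective immersion.
For $\xi\in\g$ define the one-form $\theta_\xi$ and the dressing vector
field $\xi_B$ by
\be
\theta_\xi=\langle db\,b^{-1},\xi\rangle,\qquad
b^{-1}db\,(\xi_B)=(\Ad_{b^{-1}}\xi)_{\fb},
\label{dress}\ee
where the subscript refers to $\fd=\fb+\g$. The field $\xi_B$ acts on
$\Omega$ by infinitesimal conjugation. The Poisson tensor $\Pi$ of $B$ and
the linear Poisson tensor $\Pi_0$ of $\g$ are given by
\be
\Pi\,\theta_\xi=\xi_B,\qquad \Pi_0\,d(X,\xi)=[\xi,X].
\label{Pi}\ee
The forms $\theta_\xi$ identify the cotangent Lie algebroid of $B$ with that
of the dressing action (see \cite{LW}). In particular, the isotropy Lie
algebra of $\Pi$ at $b$ is isomorphic to the centralizer of $\Omega(b)$ in $\g$.

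We wish to write $\Omega=e^{2iX}$ with $X$ in the tube
\be
\V=\{X\in\g\ \vert\ |{\rm Re}\,z|<\pi\ \hbox{for all eigenvalues $z$ of
$\ad_X$}\}.
\ee
Let $\V_\bC$ be the set of $Z\in\fd$ such that all eigenvalues of $\ad_Z$
satisfy $|{\rm Im}\,z|<2\pi$. We use the following standard fact, which says
that minuscule coweights lie outside the coroot lattice \cite{Bou}:
\be
q\neq0\ \hbox{in the coroot lattice}\quad\Longrightarrow\quad
|\beta(q)|\geq2\ \hbox{for some root $\beta$}.
\label{min}\ee

\bigskip\noindent{\bf Lemma 1.}
{\em The exponential map is a diffeomorphism from $\V_\bC$ onto an open
subset of $D$. An element of $D$ lies in this subset if and only if its
semisimple part does.}

\medskip\noindent{\em Proof.}
For $Z\in\V_\bC$ no nonzero eigenvalue of $\ad_Z$ lies in $2\pi i\mathbb Z$.
Hence $\exp$ is a local diffeomorphism at $Z$, and $Z$ and $e^Z$ have the
same centralizer in $\fd$. The Jordan decomposition now gives the second
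assertion, and reduces injectivity to the case of semisimple
$Z,Z'\in\V_\bC$ with $e^Z=e^{Z'}$. Such elements commute, so they lie in one
Cartan subalgebra, and $Z-Z'=2\pi iq$ with $q$ in the coroot lattice.
Since $|\beta(q)|<2$ for all roots, $q=0$ by (\ref{min}). {\em Q.E.D.}

\medskip
Let $\U$ be the connected component of $e$ in the open set
$\Omega^{-1}(\exp\V_\bC)\subset B$. As $\bar\Omega=\Omega^{-1}$, Lemma 1
shows that
\be
\Omega(b)=e^{2iX(b)}
\ee
defines an open embedding $X:\U\to\V$. We use $X$ as a coordinate on $\U$.
In this coordinate $\xi_B=[\xi,X]$.

The tube has a simple meaning in terms of $r$-matrices. Write
$db\,b^{-1}=(r+i)w$, where $w$ is $\g$-valued and the constant $r$-matrix $r$
equals $i$, $0$, $-i$ on $\fn$, $\ft$, $\bar\fn$. Then $\theta_\xi=(w,\xi)$
and $d\Omega\,\Omega^{-1}=(r+i)w-\Ad_\Omega(r-i)w$. With $x=\ad_X$ this gives
$dX=(1+x\R)w$, and therefore
\be
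\Pi\,d(X,\xi)=-(x+x\R x)\xi,\qquad \R={\cal F}_i(x)-r .
\label{rmat}\ee
Here ${\cal F}_\tau(z)=\tau\coth(\tau z)-z^{-1}$ is the family of canonical
dynamical $r$-matrices obtained in the scaling limit of \cite{FM}. The
strip in the definition of $\V$ is bounded by the poles $z=\pm\pi$ of
${\cal F}_i$.

\subsection{Derivation of the scaling flow}

We first express the correction term in (\ref{rmat}) through a two-form.
Since $\U$ is not yet known to be contractible, its exactness needs a proof.

\bigskip\noindent{\bf Lemma 2.}
{\em There is an exact two-form $\sigma$ on $\U$ such that}
\be
\iota(\xi_B)\sigma=\theta_\xi-d(X,\xi)\qquad\forall\xi\in\g .
\label{contr}\ee

\noindent{\em Proof.}
Put $y=e^{iX}$. The element $g=b^{-1}y$ satisfies $\bar g=g$, so $y=bg$ with
$g\in G$. Let
$\eta=\frac1{12}\langle y^{-1}dy,[y^{-1}dy,y^{-1}dy]\rangle$ denote the
Cartan three-form of $D$ for $\langle\ ,\ \rangle$. On $\fd$ consider the
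two-form
\be
\varpi_Z(u,v)=\Bigl\langle\frac{\ad_Z-\sinh\ad_Z}{(\ad_Z)^2}\,u,v\Bigr\rangle ,
\ee
which satisfies $d\varpi=-\exp^*\eta$ \cite{AMM}, and pull it back to $\g$ by
$Z=iX$. On $B\times G$ put $\lambda=\half\langle b^{-1}db,dg\,g^{-1}\rangle$.
As $\eta$ vanishes on $B$ and on $G$, the Maurer-Cartan equations give
$m^*\eta=-d\lambda$ for the product map $m:B\times G\to D$. We set
\be
\sigma=\varpi-\lambda\qquad\hbox{on }\U .
\label{sigma}\ee

The form $\eta$ also vanishes on the compact real form of $D$, which is a
deformation retract. Hence $\eta=d\varrho$ for a two-form $\varrho$ on $D$.
Then $\varpi+y^*\varrho$ is closed on $\g$, and so exact. Likewise
$\lambda+m^*\varrho$ is closed on $B\times G$. It is exact because
$H^2(B\times G,\mathbb R)=H^2(K,\mathbb R)=0$, the centre of $K$ being
one-dimensional. The difference of these two forms on $\U$ is $\sigma$.

Put $\zeta=\Ad_{b^{-1}}\xi$. Along $\xi_B$ the element $y$ varies by
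$\xi y-y\xi$. Thus $b^{-1}db$ and $dg\,g^{-1}$ take the values $\zeta_\fb$
and $\zeta_\g-\Ad_g\xi$, and we find
\begin{align*}
\iota(\xi_B)\varpi&=\half\langle\xi,dy\,y^{-1}+y^{-1}dy\rangle-d(X,\xi)\\
&=\half\langle\zeta+\Ad_g\xi,\,b^{-1}db+dg\,g^{-1}\rangle-d(X,\xi),\\
\iota(\xi_B)\lambda&=\half\langle\zeta,\,dg\,g^{-1}-b^{-1}db\rangle
+\half\langle\Ad_g\xi,\,b^{-1}db\rangle .
\end{align*}
Since $\g$ is isotropic and $\langle\zeta,b^{-1}db\rangle=\theta_\xi$,
subtraction gives (\ref{contr}). {\em Q.E.D.}

\medskip
Equations (\ref{Pi}) and (\ref{contr}) imply
\be
\Pi(1+\sigma\Pi_0)=\Pi_0 .
\label{gauge}\ee
The next lemma turns such a relation into a flow. We denote by $E$ the Euler
vector field of $\g$.

\bigskip\noindent{\bf Lemma 3.}
{\em Let $\Pi$ be a Poisson tensor on an open neighbourhood $M$ of $0$ in
$\g$. Suppose that (\ref{gauge}) holds with $\sigma=d\alpha$ and
$\alpha(0)=0$, and put
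\be
\E=E+\Pi(\alpha-\iota_E\sigma).
\label{E}\ee
Then there are a star-shaped open set $\W\subset\g$ and a Poisson open
embedding $\psi:(\W,\Pi_0)\to(M,\Pi)$ with the following properties.

\noindent (a) $\psi(Y)\in\Ad_GY$ for all $Y\in\W$.

\noindent (b) If $\E f=kf$ with an integer $k>0$, then $f\circ\psi$ is the
term of degree $k$ in the Taylor series of $f$ at $0$.

\noindent (c) If $sY\in\W$ for $0\leq s<1$ and the points $\psi(sY)$ stay in
a compact subset of $M$, then $Y\in\W$.}

\medskip\noindent{\em Proof.}
By (\ref{gauge}), a covector killed by $1+\sigma\Pi_0$ is killed by $\Pi_0$,
and hence is zero. So $1+\sigma\Pi_0$ is invertible. Applying the Lie
derivative $L_E$ to (\ref{gauge}) and using $L_E\Pi_0=-\Pi_0$, we obtain
\[
L_E\Pi=-\Pi+\Pi(\sigma-L_E\sigma)\Pi .
\]
Every one-form $\hat\alpha$ satisfies
$L_{\Pi\hat\alpha}\Pi=-\Pi(d\hat\alpha)\Pi$. For
$\hat\alpha=\alpha-\iota_E\sigma$ we have $d\hat\alpha=\sigma-L_E\sigma$, and
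therefore
\be
L_\E\Pi=-\Pi .
\label{Liou}\ee
Moreover $\Pi\hat\alpha=\Pi_0(1+\sigma\Pi_0)^{-1}\hat\alpha$ and
$\hat\alpha(0)=0$. Thus $\E(X)=X+[\xi(X),X]$ for a map $\xi:M\to\g$ with
$\xi(0)=0$, and the linear part of $\E$ is $E$.

By the linearization theorem for such vector fields \cite{Sternberg,BLM},
there is a germ of a diffeomorphism $\psi$, tangent to the identity at $0$,
that carries $E$ to $\E$. By (\ref{Liou}) the coefficients of $\psi^*\Pi$ are
homogeneous of degree one. They are therefore linear, and $\psi^*\Pi=\Pi_0$.
Let $\phi_t$ be the flow of $\E$. Extend the germ by
\be
\psi(Y)=\phi_t\bigl(\psi(e^{-t}Y)\bigr),\qquad t\gg0,
\label{ext}\ee
to the set $\W$ of all $Y$ for which the right hand side exists. The
extension is a local diffeomorphism. It is injective, as one sees by flowing
backwards, and it is Poisson by (\ref{Liou}).

Property (c) is the continuation theorem for integral curves. In (b), the
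function $f\circ\psi$ is smooth and homogeneous of degree $k$. It is thus a
polynomial, and it is the leading term of $f$. For (a), note that
$Y_t=e^t\psi(e^{-t}Y)$ satisfies $\dot Y_t=-[\xi(\psi(e^{-t}Y)),Y_t]$. The
coefficient is $O(e^{-t})$, so $Y_0=\psi(Y)$ is $G$-conjugate to
$\lim_{t\to\infty}Y_t=Y$. {\em Q.E.D.}

\medskip
It remains to choose $\alpha$ so that the flow cannot escape. This is where
(\ref{order}) enters. Put $B_K=A\exp\fn_K$. Every $b\in B$ has a unique
factorization
\be
b=e^P\,\Phi(b),\qquad P\in\fp^+,\quad\Phi(b)\in B_K,
\ee
and $\Phi$ is a homomorphism. By the Iwasawa and polar decompositions of
$K_\bC$, the subgroup $B_K$ lies in $\U$ and $X$ maps it diffeomorphically
onto $\fk$. We define
\be
\mu=X\circ\Phi:B\to\fk .
\ee
Since $K$ normalizes $\fp^+$, the fields $\xi_B$ with $\xi\in\fk$ integrate to
an action of $K$ on $B$. It sends $(P,\mu)$ to $(\Ad_kP,\Ad_k\mu)$ and
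preserves $\U$. As $\fp^+$ is orthogonal to $\fk$, we also have
$\Phi^*\theta_\xi=\theta_\xi$ for $\xi\in\fk$.

Let $\sigma_K$ be the restriction of $\sigma$ to $B_K\simeq\fk$. By
(\ref{contr}), the exact form $\sigma'=\sigma-\mu^*\sigma_K$ satisfies
\[
\iota(\xi_B)\sigma'=d(\mu-X,\xi)\qquad\forall\xi\in\fk .
\]
Hence $\sigma'$ is $K$-invariant, and averaging gives it a $K$-invariant
primitive $\alpha'$. After subtracting the differential of an invariant linear
function of $X$, we may assume that $\alpha'(e)=0$. Cartan's formula and the
connectedness of $\U$ then yield
\be
\alpha'(\xi_B)=(X-\mu,\xi)\qquad\forall\xi\in\fk .
\label{alphap}\ee
For $\xi\in\ft$ we have $\theta_\xi=d\langle\log a,\xi\rangle$, where $a(b)$
is the $A$-component of $b$. So $\sigma$ is $T$-invariant, again by
(\ref{contr}). Let $\alpha_K$ be the primitive of $\sigma_K$ given by the
radial homotopy in $\fk$. It is $T$-invariant and vanishes at $0$. Our choice is
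\be
\alpha=\alpha'+\mu^*\alpha_K .
\label{alpha}\ee
In the following statement $Y_\fk$ and $Y_\ft$ are the orthogonal projections
of $Y$.

\bigskip\noindent{\bf Proposition 1.}
{\em Let $\g$ be any simple Lie algebra of Hermitian type. There is a Poisson
diffeomorphism $\psi:(\V,\Pi_0)\to(\U,\Pi)$ such that, for all $Y\in\V$,

\noindent (i) $\Omega(\psi(Y))$ is $G$-conjugate to $e^{2iY}$;

\noindent (ii) $\mu(\psi(Y))$ is $K$-conjugate to $Y_\fk$;

\noindent (iii) $\log a(\psi(Y))=iY_\ft$.}

\medskip\noindent{\em Proof.}
Apply Lemma 3 to $M=X(\U)$ with the primitive (\ref{alpha}). This gives
$\psi:\W\to\U$. Property (a) gives (i) on $\W$, and it shows that
$\W\subset\V$. From (\ref{Pi}), (\ref{E}) and (\ref{contr}) we get
\be
\theta_\xi(\E)=\theta_\xi(E)-\alpha(\xi_B)+\sigma(E,\xi_B)
=(X,\xi)-\alpha(\xi_B)\qquad\forall\xi\in\g .
\label{key}\ee

Let $f$ be a $K$-invariant homogeneous polynomial of degree $k>0$ on $\fk$.
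At a given point $b$ take $\xi=\nabla f(\mu)$, so that $[\xi,\mu]=0$. Then
$\xi_B$ vanishes at $\Phi(b)$. Evaluating (\ref{contr}) there and pulling back
by $\Phi$, we see that $\theta_\xi=d(f\circ\mu)$ at $b$. The form
$\mu^*\alpha_K$ vanishes on $\xi_B$ at $b$. Therefore (\ref{key}) and
(\ref{alphap}) give
\[
\E(f\circ\mu)=(\mu,\nabla f(\mu))=k\,f\circ\mu .
\]
Since $\mu=X_\fk+O(X^2)$, property (b) yields $f(\mu(\psi(Y)))=f(Y_\fk)$.
Invariant polynomials separate $K$-orbits, so (ii) holds on $\W$.
For $\xi\in\ft$, the $T$-invariance of $\alpha$ and (\ref{contr}) imply
$\alpha(\xi_B)=(X,\xi)-\langle\log a,\xi\rangle$. Now (\ref{key}) says that
$\E\log a=\log a$, and (b) gives (iii) on $\W$.

We next show that a subset of $B$ is relatively compact if $\mu$ and
$\chi:=\tr\,\Ad_\Omega$ are bounded on it. Equip $\fd$ with the Hermitian
product defined by the compact real form, and put $p=\ad_P$ and
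$S=\exp(2i\,\ad_\mu)$. Then $S$ is positive definite and
$\Ad_\Omega=e^pSe^{-p^*}$. The operators $p$, $S$, $p^*$ have degrees $1$,
$0$, $-1$ for the grading of $\fd$, and $p^3=0$. Hence
\be
\chi=\tr\,S-\tr(pSp^*)+\tfrac14\tr(p^2Sp^{*2}).
\ee
By the Jacobson-Morozov theorem $p^2\neq0$ whenever $P\neq0$. For bounded
$\mu$ it follows that $\chi\geq c_1|P|^4-c_2|P|^2$ with constants
$c_1,c_2>0$. This proves the claim.

Suppose now that $Y\in\V$ and $sY\in\W$ for $0\leq s<1$. By (i) and (ii), both
$\chi$ and $\mu$ are bounded on the curve $\psi(sY)$, which is therefore
relatively compact in $B$. Let $b$ be a limit point of the curve as $s\to1$.
By (i), all polynomial class functions of $D$ agree on $\Omega(b)$ and
$e^{2iY}$, so the semisimple parts of these two elements are conjugate.
Lemma 1 shows that $\Omega(b)\in\exp\V_\bC$, whence $b\in\U$. Property (c)
gives $Y\in\W$. As $\W$ is open and $\V$ is star-shaped, we conclude that
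$\W=\V$.

Finally, suppose that $\psi(Y_n)\to b\in\U$. By (ii) the components
$(Y_n)_\fk$ are bounded, and by (a) so are the numbers $(Y_n,Y_n)$. Since
$(\ ,\ )$ is negative definite on $\fp$, a subsequence of $Y_n$ converges to
some $Y$. The operators $\ad_Y$ and $\ad_{X(b)}$ have the same eigenvalues,
so $Y\in\V$ and $b=\psi(Y)$. Thus $\psi(\V)$ is open and closed in the
connected set $\U$. {\em Q.E.D.}

\medskip\noindent{\em Remark 1.}
For $G=SU(p,q)$ the domain $\U$ is explicit. Put $J=\diag(1_p,-1_q)$. Then $B$
consists of the upper triangular matrices with positive diagonal and
determinant one, and
\be
\Omega(b)=bJb^*J=
\begin{pmatrix}1&P\\0&1\end{pmatrix}
\begin{pmatrix}m_1&0\\0&m_2\end{pmatrix}
\begin{pmatrix}1&0\\-P^*&1\end{pmatrix},
\label{block}\ee
where $\diag(m_1,m_2)=e^{2i\mu}$. The spectra of the matrices $2iX$ and
$\Omega$ are stable under complex conjugation. It follows that
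$\Omega\in\exp(2i\V)$ exactly when $\Omega$ has no negative eigenvalue. Taking
a Schur complement, we find
\be
\det(\Omega+t)=\det(m_2+t)\,\det C(t),\quad
C(t)=m_1+t-P\,\frac{t\,m_2}{m_2+t}\,P^* .
\label{schur}\ee
As $C(0)>0$, the condition means that $C(t)>0$ for all $t>0$. This survives
the shrinking of $P$ to zero, so the set it defines is connected. Therefore
\[
\U=\{b\in B\ \vert\ bJb^*J\ \hbox{has no negative eigenvalue}\}.
\]
An admissible element of $B$ is one for which $\Omega(b)$ is $G$-conjugate to
$e^{2iY}$ with $Y$ in the admissible cone. Such an $\Omega(b)$ has positive
eigenvalues. By (i), $\psi$ restricts to a Poisson diffeomorphism between the
two sets of admissible elements, for all $p$ and $q$.

\medskip\noindent{\em Remark 2.}
Condition (\ref{order}) cannot be dropped. Take $SU(2,1)$ with
$J=\diag(1,-1,1)$, and let $B$ be upper triangular as before. A homeomorphism
$\V\to\U$ obeying (i) and (iii) would map the nilpotent $Y$ with $Y_\ft=0$
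onto the elements of $N\cap\U$ with unipotent $\Omega$. Let $u,v,z$ be the
entries in positions $12$, $23$, $13$ of $2iY$ or of $b$. The first set is the
cone
\[
|z|^2=|u|^2+|v|^2,\qquad{\rm Re}(uv\bar z)=0 .
\]
Its link is connected, as one sees by shrinking $v$, so it has one end.
The conditions $\tr\,\Omega=\tr\,\Omega^{-1}=3$ for the second set read
\[
|z|^2=|z-uv|^2=|u|^2+|v|^2 .
\]
They force $|uv|\leq2|z|$, so that $|u|\neq|v|$ whenever $|z|>4$. The set
contains the two rays $v=0$, $z=u\geq0$ and $u=0$, $z=v\geq0$. It therefore
has at least two ends, and no such homeomorphism exists.

\section{Linearization of the whole dual group}

For a compact group the tube is all of $\g$. In the Hermitian case we may ask
whether some other map, not subject to condition (i), linearizes $\Pi$
everywhere. The answer depends only on the real rank.

\bigskip\noindent{\bf Proposition 2.}
{\em Let $\g$ be a simple Lie algebra of Hermitian type. A Poisson
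diffeomorphism $(\g,\Pi_0)\to(B,\Pi)$ exists if and only if $\g$ has real rank
one, that is, $\g\simeq su(n,1)$ with $n\geq1$.}

\medskip\noindent{\em Proof.}
Consider first $\g=su(n,1)$. Up to an automorphism we are in the situation of
Remark 1 with $(p,q)=(n,1)$. Parametrize $Y\in\g$ by pairs $(h,v)$, where $h$
is a Hermitian $n\times n$ matrix and $v\in\bC^n$, according to
\[
2iY=\begin{pmatrix}h&v\\-v^*&d\end{pmatrix},\qquad d=-\tr\,h .
\]
Parametrize $b\in B$ by $(h,P)$, putting $m_1=e^h$ and $m_2=e^d$ in
(\ref{block}). The group $K$ acts on $(h,v)$ and on $(h,P)$ by the same
formula. The characteristic polynomials of $2iY$ and $\Omega(b)$ are
\begin{align}
Q_Y(z)&=\det(z-h)\bigl(z-d+v^*(z-h)^{-1}v\bigr),\nonumber\\
\tilde Q_b(\Lambda)&=\det(\Lambda-e^h)
\bigl(\Lambda-e^d+\Lambda e^dP^*(\Lambda-e^h)^{-1}P\bigr).
\label{char}
\end{align}
If $h=\diag(h_1,\dots,h_n)$, then
\be
Q_Y(h_j)=|v_j|^2\prod_{k\neq j}(h_j-h_k),\quad
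\tilde Q_b(e^{h_j})=e^{d+h_j}|P_j|^2\prod_{k\neq j}(e^{h_j}-e^{h_k}).
\label{values}\ee
Generically these values alternate in sign. Hence $Q_Y$ has at least $n-1$
real roots and $\tilde Q_b$ has at least $n-1$ positive roots, and by
continuity this is true for all $Y$ and $b$.

Choose a smooth function $c$ from $[0,\infty)$ onto $(-\infty,1]$ with $c'<0$
on $(0,\infty)$ and $c(\vartheta)=\cos\vartheta$ for $\vartheta\leq1$. Let $Q$
be a real monic polynomial of degree $n+1$ with at least $n-1$ real roots and
with root sum zero. Define $\tilde Q$ by replacing the factors of $Q$ as
follows, where $u$ is real and $\vartheta>0$:
\be
z-u\ \mapsto\ \Lambda-e^u,\qquad
(z-u)^2+\vartheta^2\ \mapsto\ \Lambda^2-2c(\vartheta)e^u\Lambda+e^{2u}.
\label{corr}\ee
This is a bijection onto the real monic polynomials of degree $n+1$ with at
least $n-1$ positive roots and with root product one. The function
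$\Gamma(z)=\tilde Q(e^z)/Q(z)$ is positive on the real line, factor by factor.
It depends smoothly on $(Y,z)$ if $Q=Q_Y$, and smoothly on $(b,z)$ if
$\tilde Q=\tilde Q_b$. Indeed, where the quadratic factor is absent or has
$\vartheta<1$, the rule (\ref{corr}) just exponentiates the roots, and $\Gamma$
is a symmetric holomorphic function of them. Where the quadratic factor is
present it is prime to the remaining factor, so both factors and the numbers
$u,\vartheta$ vary smoothly.

Taking $Q=Q_Y$, we define $\Theta:\g\to B$ by
\be
\Theta(h,v)=(h,F(h)v),\qquad
F(z)^2=e^{-d}\,\Gamma(z)\Big/\det\frac{e^z-e^h}{z-h},\quad F>0 .
\label{Theta}\ee
The functional calculus of Hermitian matrices preserves smoothness, so
$\Theta$ is smooth, and it is $K$-equivariant. By (\ref{values}), the
polynomials $\tilde Q_{\Theta(Y)}$ and $\tilde Q$ agree at the points
$e^{h_j}$. They are monic and have the same constant term. Hence they
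coincide if the $h_j$ are distinct, and by continuity in general.
Conversely, given $b=(h,P)$, determine $Q$ from $\tilde Q=\tilde Q_b$ and put
$v=F(h)^{-1}P$. The same interpolation argument gives $Q_Y=Q$, now using the
vanishing of the root sums. So this is a smooth inverse, and $\Theta$ is a
diffeomorphism.

Let $\Pi'$ be the pull-back of $\Pi$ by $\Theta$, and let $\sigma_1$ and
$\alpha_1$ be the pull-backs of $\sigma_K$ and $\alpha_K$ by
$Y\mapsto Y_\fk=\mu(\Theta(Y))$. We claim that
\be
\Pi'(1+\sigma_1\Pi_0)=\Pi_0 .
\label{gauge1}\ee
It suffices to check this on the dense open set where $Q$ and $\tilde Q$ have
simple roots. There the leaves of both tensors are the components of the level
sets of $Q_Y$. Let $\omega'$ and $\omega_0$ be the two symplectic forms on such
a leaf. We must show that the closed form $\omega'-\omega_0-\sigma_1$ is zero.
By (\ref{Pi}) and (\ref{contr}), its contraction with the generators of $K$
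vanishes. It is therefore $K$-invariant, and we need only evaluate it at
points where $h$ is diagonal with distinct entries and all $v_j>0$.

Entrywise complex conjugation of $D$ preserves $G$, $K$ and $B$ and reverses
the sign of $\langle\ ,\ \rangle$. It induces the involution $\kappa$ that
conjugates the entries of $h$, $v$ and $P$. This involution commutes with
$\Theta$, and by (\ref{Pi}) and (\ref{sigma}) it reverses the signs of
$\omega'$, $\omega_0$ and $\sigma_1$. At the points just described, the
tangent space of the leaf is spanned by $[\fk,Y]$ and by vectors fixed by
$\kappa$. Each of the three forms vanishes on a pair of fixed vectors.
This proves (\ref{gauge1}).

Apply Lemma 3 to $M=\g$, $\Pi'$ and $\alpha_1$. The form
$\alpha_1-\iota_E\sigma_1$ is pulled back from $\fk$. At each point it equals
$\Theta^*\theta_\xi$ for some $\xi\in\fk$, so $\E-E$ is tangent to the
$K$-orbits. Hence $\E|Y|^2=2|Y|^2$ for a $K$-invariant Euclidean norm on $\g$,
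and (b) gives $|\psi(Y)|=|Y|$. By (c) we have $\W=\g$. The open embedding
$\psi$ is proper, hence onto, and $\Theta\circ\psi$ is the required Poisson
diffeomorphism.

\medskip
Now let the real rank be at least two. By the theorem of Harish-Chandra and
Moore on restricted roots \cite{Moore}, $\fp^+$ has two strongly orthogonal
long roots $\gamma_1,\gamma_2$, with coroots $H_1,H_2$, and there is a root
$\delta$ with $\delta(H_1)=1$ and $\delta(H_2)=-1$. Call
$(\beta(H_1),\beta(H_2))$ the type of a root $\beta$. Since the $\gamma_j$ are
long, both entries lie in $\{0,\pm1\}$ unless $\beta=\pm\gamma_j$.

The roots $\gamma_j$ define two commuting homomorphisms $SL(2,\bC)\to D$ that
send $SU(1,1)$ into $G$. Let $b_1\in N$ be the product of the two images of
$\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$. For this matrix
(\ref{block}) has trace $-7$. It thus has two distinct negative eigenvalues,
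and it can be diagonalized by $SU(1,1)$. Consequently $\Omega(b_1)$ is
$G$-conjugate to
\be
\Omega_1=\epsilon\,e^{\ell(H_1+H_2)},\qquad
\epsilon=e^{i\pi(H_1+H_2)}\in T,
\ee
with some real $\ell\neq0$. We have $\epsilon^2=e$, and $\epsilon\neq e$ by
(\ref{min}), because $|\beta(H_1+H_2)|\leq2$ for all roots. The centralizer
$\fl$ of $\Omega_1$ in $\g$ is reductive, and its roots are those of types
$(0,0)$ and $\pm(1,-1)$. Put $\fs=[\fl,\fl]$.

We claim that the centralizer of $\fs$ in $\fd$ is contained in $\ft_\bC$.
It is stable under $\ft$, so otherwise it would contain the root space of
some root $\beta$. This $\beta$ would be orthogonal to all roots of $\fl$.
Among them are $\delta$ and its reflection $\delta-\gamma_1+\gamma_2$ in
$\gamma_1$ and $\gamma_2$. Hence $\beta(H_1)=\beta(H_2)$. As $\beta$ is not a
root of $\fl$, its type is $\pm(1,1)$. But then $\pm\gamma_1-\beta$ is a root
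of $\fl$ whose sum with $\beta$ is a root. This contradiction proves the claim.

Suppose that $\Psi:\g\to B$ is a Poisson diffeomorphism. Since $\Pi$ vanishes
at $e$ and $\Pi_0$ vanishes only at $0$, we have $\Psi(0)=e$. Put
$b_s=\Psi(s\Psi^{-1}(b_1))$ for $0<s\leq1$. The isotropy algebra of $\Pi_0$ is
constant along a ray. Therefore the centralizers of the elements
$\Omega(b_s)$ in $\g$ are all isomorphic to $\fl$, and their derived algebras
form a continuous family of semisimple subalgebras. Such a family can be made
constant by conjugation with a continuous path in $G$ \cite{Rich}. We obtain a
continuous path $\Omega_s$, ending at $\Omega_1$, such that $\Omega_s$ is
$G$-conjugate to $\Omega(b_s)$ and centralizes $\fs$.

By the claim, this path stays in $T_\bC=T\times A$. The relation
$\bar\Omega_s=\Omega_s^{-1}$ says that the $T$-component of $\Omega_s$ has
square $e$, so this component equals $\epsilon$ for all $s$. In a faithful
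representation of $D$, the element $\Omega(b_s)$ then has a negative
eigenvalue for every $s>0$. This is impossible, since $b_s\to e$ as $s\to0$.
{\em Q.E.D.}

\section{Discussion}

We have shown that the Ginzburg-Weinstein theorem holds on the tube $\V$ for
every simple group of Hermitian type, and on the whole dual group precisely in
real rank one. The tube contains every element whose Jordan decomposition has
no hyperbolic part. Thus every elliptic or nilpotent coadjoint orbit is
symplectomorphic to a symplectic leaf of $B$, although the dressing action on
that leaf need not be complete. This includes the orbits attached to the
non-holomorphic discrete series. By (ii) and (iii), the nonlinear projections
$\mu$ and $-i\log a$ have the same image on such a leaf as the linear
projections to $\fk$ and $\ft$ have on the orbit.

The relation to the scaling limit of \cite{FM} can be read off from
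(\ref{rmat}) and (\ref{ext}). Scaling the variable $X$ by a factor $t$, with
the matching rescaling of the bracket, replaces $\R$ by
${\cal F}_{it}(x)-tr$. This tends to zero with $t$, while the corresponding
tubes $t^{-1}\V$ exhaust $\g$. The field $\E$ corrects the scaling by a motion
along the orbits, so that no limit is needed to reach the linear bracket.
The map $\Theta$ in rank one is of a different nature. It departs from the
exponential parametrization before the pole of ${\cal F}_i$ is reached, and it
is smooth but not analytic.

Our results concern groups of Hermitian type with the positive roots chosen as
in (\ref{order}). Lemma 3 applies to other real forms and other choices as
well, but Remark 2 shows that the resulting embedding cannot always have the
properties of Proposition 1. We have not determined its domain or its image in
those cases. It would also be interesting to compare $\psi$ with the real
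forms of the Stokes map of \cite{Boalch}.

\end{document}
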